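\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{The collapse of polygons under higher pentagram maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The short-diagonal and dented pentagram maps act on polygons in a projective space of any dimension. J.-B. Stiegler conjectured that iterations of this kind shrink almost every complex polygon to a point, with no convexity assumption. We prove this for both families in every dimension, for twisted polygons and for closed polygons with sufficiently many vertices. The collapse is exponentially fast in both time directions, and the two limits are eigenvectors of an explicit conserved matrix.
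\end{abstract}

\maketitle

\section{Introduction}
The pentagram map replaces a plane polygon by the one cut out by its shortest diagonals. Khesin and Soloviev \cite{KS1,KS2} extended the construction to $\PP^d$, and we use Izosimov's description \cite{I} of their maps. Fix $d\geq 2$ and put $r=d+1$. Split $\{0,1,\ldots,r\}$ into two arithmetic progressions $J_+\ni 0$ and $J_-$ with the same step, each having at least two elements. A polygon $P$ with vertices $P_i\in\PP^d$ is sent to the polygon with vertices
\begin{equation}\label{eqT}
T(P)_i=\langle P_{i+j}: j\in J_+\rangle\cap\langle P_{i+j}: j\in J_-\rangle .
\end{equation}
If $J_\pm$ consist of the even and the odd numbers, then $T$ is the \emph{short-diagonal map}. Otherwise $J_\pm$ are intervals and $T^{-1}$ is a \emph{dented map}, up to a shift of the labels.

We work over $\C$. A \emph{twisted $n$-gon} is a sequence $(P_i)_{i\in\mathbb Z}$ together with a matrix $A\in GL_r(\C)$ such that $P_{i+n}=AP_i$. It is \emph{closed} if $A=I$. ``Almost every'' refers to Lebesgue measure on $(\PP^d)^n\times GL_r(\C)$ for twisted polygons and on $(\PP^d)^n$ for closed ones.

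Schwartz \cite{S1} showed that a convex polygon in the real plane shrinks to a point under iteration. Glick \cite{G} identified that point as an eigenvector of a conserved operator, which Aboud and Izosimov \cite{AI} recognized as the derivative of a monodromy. Schwartz \cite{S3} later asked whether the collapse could persist for arbitrary starting polygons. Stiegler \cite{St} extended the conserved operator to polygon iterations in $\PP^d$ with a scaling symmetry, and conjectured that almost every polygon collapses \cite[Conjecture 3.4]{St}. His theorem in this direction concerns polygons whose projective class is periodic. Our main result proves the conjecture for the maps \eqref{eqT} in every dimension.

\begin{thm}\label{thmMain}
There is a number $n_0=n_0(d)$ with the following property. For almost every closed $n$-gon $P$ with $n\geq n_0$, and for almost every twisted $n$-gon $P$ with $n\geq1$, there are distinct points $e_+,e_-\in\PP^d$ such that each vertex of $T^t(P)$ converges exponentially to $e_\pm$ as $t\to\pm\infty$.
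\end{thm}

The points $e_\pm$ are fixed by a matrix $L_P$. In the twisted case we simply put $L_P=A$. In the closed case, lift the vertices to an $n$-periodic sequence of vectors $V_i\in\C^r$. Write the linear relation among $r+1$ consecutive ones as
\begin{equation}\label{eqRel}
\sum_{j=0}^r a_{ij}V_{i+j}=0,\qquad a_{ir}=1,
\end{equation}
and put
\begin{equation}\label{eqL}
L_P(v)=\sum_{i=0}^{n-1}\frac{\det(V_{i+1},\ldots,V_{i+r-1},v)}{\det(V_{i+1},\ldots,V_{i+r})}\sum_{j\in J_+}a_{ij}V_{i+j}.
\end{equation}
This is the infinitesimal monodromy in the sense of \cite{AI,St}. We prove Theorem \ref{thmMain} in the following sharper form.

\begin{prop}\label{propRates}
For almost every $P$ as in Theorem \ref{thmMain}, the eigenvalues of $L_P$ are distinct. There are coordinates $z_1,\ldots,z_r$ diagonalizing $L_P$ and real numbers $\gamma_1>\cdots>\gamma_r$ such that, for all $a,b,i$,
\[
\log\left|\frac{z_a}{z_b}\bigl(T^t(P)_i\bigr)\right|=(\gamma_a-\gamma_b)t+O(\log|t|)\qquad (t\to\pm\infty).
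\]
\end{prop}

In particular, each limit point of such a closed polygon is defined over an extension of degree at most $d+1$ of the field generated by the coordinates of its vertices.

\begin{ex}\label{exModel}
Take distinct $w_1,\ldots,w_r\in\C^*$, and let $P^0$ be the polygon with $V_i=(w_1^i,\ldots,w_r^i)$ and $A=\mathrm{diag}(w_a^n)$. Write
\[
f(w)=\prod_{a=1}^r(w-w_a)=\sum_{j=0}^rc_jw^j,\qquad f_\pm(w)=\sum_{j\in J_\pm}c_jw^j .
\]
Then $a_{ij}=c_j$. If all $c_j$ and $f_+(w_a)$ are nonzero, then
\[
T^t(P^0)=g^tP^0,\qquad g=\mathrm{diag}\bigl(f_+(w_a)\bigr),
\]
so the rates are $\log|f_+(w_a)|$. The polygon is closed when each $w_a$ is an $n$th root of unity. In that case the ratio of determinants in \eqref{eqL} is the covector with entries $w_a^{-i-1}/f'(w_a)$, and summing over $i$ gives
\[
L_{P^0}=\mathrm{diag}\left(\frac{nf_+(w_a)}{w_af'(w_a)}\right).
\]
\end{ex}

The passage from this example to almost every polygon rests on three facts.
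\begin{itemize}
\item (Proposition \ref{propSlow}) Along almost every orbit of closed polygons, each projectively invariant rational function grows at most polynomially.
\item (Proposition \ref{propDivisor}) The coordinates of a vertex of $T^t(P)$ are values of a meromorphic function on a fixed Riemann surface. The divisor of this function is linear in $t$, up to an error of bounded size.
\item (Proposition \ref{propDistinct}) The resulting rates $\gamma_a$ are distinct for almost every $P$.
\end{itemize}

The first fact takes the place of convexity. It comes from an invariant volume and a conserved function, as does Schwartz's recurrence theorem for convex plane polygons \cite{S2}. Over $\C$ the sublevel sets of the function are not compact, but we show that they have finite volume. The second fact uses the classical divisor of an eigenvector on a spectral curve \cite{vMM}. We do not need to identify the invariant varieties with Jacobians, as is done in dimensions two and three in \cite{So,KS1}, or to know the singularities of the curve. The third fact is proved by analytic continuation from a neighborhood of $P^0$.

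Stiegler's conjecture also concerns other polygon iterations, which we do not treat, and our proof leaves open the closed polygons with $n<n_0$. The use of $\C$ is essential. A real twisted polygon whose matrix $A$ has no real eigenvalue cannot collapse, since the limit would be a real fixed point of $A$.

\section{Elementary properties of $L_P$}
We handle the two cases together. Let $X$ be the space of closed $n$-gons or the space of twisted $n$-gons. Let $X^\circ\subset X$ be the open set where, among any $r+1$ consecutive vertices, every $r$ are independent. For $P\in X^\circ$ choose lifts with $V_{i+n}=AV_i$. The coefficients in \eqref{eqRel} are then nonzero and $n$-periodic in $i$. Define difference operators
\[
(\D_\pm y)_i=\sum_{j\in J_\pm}a_{ij}y_{i+j}.
\]
The sequence $W=\D_+V=-\D_-V$ lifts $T(P)$.

For $\lambda\in\C^*$, let $V(\lambda)$ be the solution of
\[
(\D_++\lambda\D_-)V(\lambda)=0,\qquad V_i(\lambda)=V_i\quad(0\leq i<r).
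\]
This is the scaling deformation of \cite{KS1,KS2,MB}. There is a unique matrix $M_P(\lambda)$ with $V_{i+n}(\lambda)=M_P(\lambda)V_i(\lambda)$, and $M_P(1)=A$. Put
\[
N_P(\lambda)=\begin{cases}M_P(\lambda)&\text{in the twisted case,}\\ (M_P(\lambda)-I)/(\lambda-1)&\text{in the closed case.}\end{cases}
\]
This matrix does not depend on the lifts. It is a Laurent polynomial in $\lambda$ whose coefficients are regular functions on $X^\circ$, defined over $\Q$.

\begin{prop}
We have $N_P(1)=L_P$.
\end{prop}

\begin{proof}
Only the closed case needs an argument. Let $F_i(\lambda)$ have columns $V_i(\lambda),\ldots,V_{i+r-1}(\lambda)$. Then $F_{i+1}=F_iC_i$ for a companion matrix $C_i(\lambda)$, and $M_P=F_0C_0\cdots C_{n-1}F_0^{-1}$. At $\lambda=1$ we have $F_n=F_0$, so
\[
M_P'(1)=\sum_{i=0}^{n-1}F_iC_i'F_{i+1}^{-1}.
\]
All columns of $F_iC_i'$ vanish except the last, which is $-(\D_-V)_i=W_i$. The last row of $F_{i+1}^{-1}$ is the ratio of determinants in \eqref{eqL}.
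\end{proof}

The next statement is Izosimov's refactorization \cite{I}. We give the proof because we need $G_P$ to be invertible for every $\lambda\in\C^*$.

\begin{prop}\label{propLax}
Suppose $P,T(P)\in X^\circ$. Let $\tilde\D_\pm$ and $W(\lambda)$ be the operators and the deformation attached to $W$. Then
\begin{equation}\label{eqRefac}
\tilde\D_+\D_-=\tilde\D_-\D_+ .
\end{equation}
There is a Laurent polynomial matrix $G_P(\lambda)$, invertible for all $\lambda\in\C^*$, such that $G_P(1)=I$ and
\begin{equation}\label{eqLax}
\D_+V(\lambda)=G_P(\lambda)W(\lambda),\qquad N_PG_P=G_PN_{T(P)} .
\end{equation}
In particular $L_{T(P)}=L_P$.
\end{prop}

\begin{proof}
Regard a row of \eqref{eqRefac} as a homogeneous linear system for the $r+1$ coefficients in that row of $\tilde\D_\pm$. There are $|J_++J_-|=r$ equations, so there is a nonzero solution. Any solution satisfies
\[
(\tilde\D_++\lambda\tilde\D_-)\D_+=\tilde\D_+(\D_++\lambda\D_-).
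\]
Taking $\lambda=1$ shows that the solution is a linear relation among $r+1$ consecutive vectors $W_i$. Such a relation is unique up to scale, which proves \eqref{eqRefac}.

The same identity shows that $\D_+V(\lambda)$ solves the recurrence defining $W(\lambda)$. Hence it equals $G_P(\lambda)W(\lambda)$ for a Laurent polynomial matrix with $G_P(1)=I$. Shifting the index by $n$ gives $M_PG_P=G_PM_{T(P)}$, and \eqref{eqLax} follows.

Suppose a covector $\eta$ satisfies $\eta G_P(\lambda)=0$. The scalar sequence $y=\eta V(\lambda)$ is killed by $\D_+$ and by $\D_++\lambda\D_-$, hence by $\D_++\D_-$. Comparing initial values gives $y=\eta V$. Thus $\eta W=\D_+y=0$, and so $\eta=0$.
\end{proof}

We next choose the polygon of Example \ref{exModel} so that its rates are distinct.

\begin{lem}\label{lemModel}
In the twisted case, and in the closed case for all large $n$, there are $w_1,\ldots,w_r$ of modulus one such that $P^0\in X^\circ$, the eigenvalues of $L_{P^0}$ are distinct, and the numbers $|f_+(w_a)|$ are distinct and nonzero.
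\end{lem}

\begin{proof}
A nonzero Laurent polynomial in $w_1,\ldots,w_r$ cannot vanish on the whole unit torus. Once $n$ is large, it cannot vanish at all tuples of $n$th roots of unity either. So it suffices to express each requirement as the nonvanishing of a nonzero rational function, which in the closed case must be independent of $n$. This is clear for $w_a\neq w_b$ and $c_j\neq0$, and for $w_a^n\neq w_b^n$ in the twisted case. It holds for $f_+(w_a)\neq0$ because $f_+$ and $f_-$ are coprime for general coefficients.

Consider the functions $f_+(w_a)/(w_af'(w_a))$. If $f_+(w_1)$ vanished whenever $w_1=w_3$, then the linear conditions $f(1)=f'(1)=0$ would imply $f_+(1)=0$. The indicator function of $J_+$ would then be affine on $\{0,\ldots,r\}$, which it is not. Thus the function with $a=1$ has a pole along $w_1=w_3$, while the one with $a=2$ does not. By symmetry these $r$ functions are distinct.

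On the unit torus $\bar c_j=c_{r-j}/c_0$. Therefore $c_0|f_+(w_a)|^2=Q_a$, where
\[
Q_a=w_a^{-r}f_+(w_a)f_+^*(w_a),\qquad f_\pm^*(w)=\sum_{j\in r-J_\pm}c_jw^j .
\]
Put $m=\min J_-$ and $m'=\min(\max J_+,\max J_-)$. For intervals $m'=m-1$, and otherwise $(m,m')=(1,r-1)$, so $m\neq m'$. Let $w_1\to0$ with the other $w_a$ general. Then $Q_2$ has a finite nonzero limit. On the other hand, the identities $f_+(w_1)=-f_-(w_1)$ and $f_+^*(w_1)=-f_-^*(w_1)$ show that these two factors vanish to orders $m$ and $r-m'$. So $Q_1$ has order $m-m'\neq0$. Hence $Q_1\neq Q_2$, and by symmetry all the $Q_a$ are distinct.
\end{proof}

From now on $P^0$ is such a polygon, and $n$ is assumed large in the closed case. Finally, define the Laurent polynomial
\[
K_P(\lambda)=\prod_{i=0}^{n-1}\det\bigl(V_i(\lambda),N_P(\lambda)V_i(\lambda),\ldots,N_P(\lambda)^{r-1}V_i(\lambda)\bigr).
\]
Up to a constant factor it depends only on the projective class of $P$. It vanishes at every $\lambda\in\C^*$ for which a left eigenvector of $N_P(\lambda)$ kills some $V_i(\lambda)$ with $0\le i<n$. Since $L_{P^0}$ is diagonal with distinct entries, $K_{P^0}(1)\neq0$.

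\section{Conservation of volume}
The map $T$ is a composition of two projective dualities \cite{KS2}, and we compute the Jacobian of each. For $k=1,2$ write
\[
\Delta^{(k)}_i(V)=\det(V_i,V_{i+k},\ldots,V_{i+(r-1)k}),\qquad \Delta^{(k)}(V)=\prod_{i=0}^{n-1}\Delta_i^{(k)}(V).
\]
Let $dV$ be the standard holomorphic volume form on $(\C^r)^n$, and put $\Omega=dV/\Delta^{(1)}(V)$.

\begin{prop}\label{propVolume}
The map $T$ is birational on $X$. In the closed case it has a lift to $(\C^r)^n$ that preserves $\Omega$ up to sign.
\end{prop}

\begin{proof}
Let $S=\{0,k,\ldots,(r-1)k\}$ and $s\in S$. Define covectors $\xi=\alpha_{k,s}(V)$ by
\begin{equation}\label{eqDual}
\xi_i(V_{i+j})=\delta_{js}\qquad(j\in S).
\end{equation}
These equations determine $\xi$ from $V$ when $\Delta^{(k)}(V)\neq0$, and $V$ from $\xi$ when $\Delta^{(k)}(\xi)\neq0$. For $V_i=(w_a^i)_a$ we get $\xi_i=(b_aw_a^{-i})_a$, where each $b_a$ is a ratio of minors of $(w_a^j)_{j\in S}$. These minors are nonzero polynomials. As in Lemma \ref{lemModel}, both conditions can therefore be met at once, so $\alpha_{k,s}$ is birational.

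Up to a shift of labels, $T$ is induced by $\alpha_{1,r-|J_+|}\circ\alpha_{1,r-1}$ when $J_\pm$ are intervals, and by $\alpha_{1,r-1}\circ\alpha_{2,2r-2}$ otherwise. Indeed, the $r-1$ hyperplanes intersected at the second step fall into two groups: those on either side of the omitted index in the first case, and those of either parity in the second. Each group meets in the span of its common vertices, and these two spans are the ones in \eqref{eqT}. Thus $T$ is birational.

Now take the closed case. Implicit differentiation of \eqref{eqDual} shows that the Jacobian of $\alpha_{k,s}$ is $\pm\Delta^{(k)}(\xi)/\Delta^{(k)}(V)$. Hence $\alpha_{1,s}$ preserves $\Omega$ up to sign. For $\xi=\alpha_{2,2r-2}(V)$ and $1\leq c\leq r$ we have
\[
\xi_{i-2(c-1)}\wedge\cdots\wedge\xi_{i-2}\wedge\xi_i=\pm\frac{\det(V_i,V_{i+2},\ldots,V_{i+2(r-c-1)},\,\cdot\,,\ldots,\,\cdot\,)}{\Delta_i^{(2)}(V)} .
\]
This holds because the $c$ covectors kill the $r-c$ displayed vectors, and pair unitriangularly with $V_{i+2(r-c)},\ldots,V_{i+2(r-1)}$. Taking $c=r$ gives $\Delta^{(2)}(\xi)=\pm1/\Delta^{(2)}(V)$. The wedge product of the formulas for $(i,\lfloor r/2\rfloor)$ and $(i+1,\lceil r/2\rceil)$ gives
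\[
\det(\xi_{i+2-r},\ldots,\xi_{i+1})=\pm\frac{\Delta_i^{(1)}(V)}{\Delta_i^{(2)}(V)\Delta_{i+1}^{(2)}(V)} .
\]
So the Jacobian is $\pm\Delta^{(2)}(V)^{-2}=\pm\Delta^{(1)}(\xi)/\Delta^{(1)}(V)$, and this duality preserves $\Omega$ up to sign as well.
\end{proof}

For the rest of the section all polygons are closed. View $V$ as an $r\times n$ matrix, that is, as a point of the Grassmannian $Gr(r,n)$. Let $\Delta_{i,j}$ be its minor on the columns $\{i,\ldots,i+r\}\setminus\{i+j\}$, reduced modulo $n$ and listed in increasing order. The form $\Omega$ induces the top form on $Gr(r,n)$ that has no zeros and has simple poles along the divisors $\Delta_{i,r}=0$. We use the following known properties of the rectangles cluster torus; see Marsh and Rietsch \cite{MR} and also \cite{RW}.

\begin{thm}\label{thmTorus}
There is an open torus $\mathbb T\subset Gr(r,n)$ whose coordinates $x_{ab}$, for $1\leq a\leq r$ and $1\leq b\leq n-r$, are ratios of maximal minors and have these properties.
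\begin{enumerate}
\item The $\Delta_{i,r}$ vanish nowhere on $\mathbb T$, and the top form above is a constant multiple of $\bigwedge dx_{ab}/x_{ab}$.
\item If all $x_{ab}$ are positive, then so are all ratios of maximal minors.
\item On $\mathbb T$ we have
\[
\sum_{i=0}^{n-1}\frac{\Delta_{i,r-1}}{\Delta_{i,r}}=x_{11}+\sum\frac{x_{a+1,b}}{x_{ab}}+\sum\frac{x_{a,b+1}}{x_{ab}}+\frac1{x_{r,n-r}} .
\]
\end{enumerate}
\end{thm}

Rescaling the columns acts on $\mathbb T$ through a subtorus. The quotient torus $Y$ is birational to the space of projective classes of closed $n$-gons. The group generated by $GL_r(\C)$ and the column rescalings is unimodular and preserves $\Omega$. The lift in Proposition \ref{propVolume} commutes with this group, up to a cyclic shift of the scaling factors. By (1), $T$ therefore preserves the Haar measure $\mu$ of $Y$.

Let $m=\min J_-$, so that $1\leq m\leq r-1$, and put
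\[
E_j=\prod_{i=0}^{n-1}\frac{\Delta_{i,j}}{\Delta_{i,r}},\qquad E=E_m=\pm\prod_{i=0}^{n-1}\frac{a_{im}}{a_{i0}} .
\]
By (1), these are Laurent polynomials on $Y$. The lowest terms of \eqref{eqRefac} read $\tilde a_{i0}a_{im}=\tilde a_{im}a_{i+m,0}$. Multiplying over $i$ shows that $E\circ T=E$.

\begin{lem}\label{lemNewton}
The origin is an interior point of the Newton polytope of $E$.
\end{lem}

\begin{proof}
Otherwise $E$ would be bounded along a ray in the logarithmic coordinates of the positive part $Y_{>0}$. So it suffices to show that $\{E\leq R\}\cap Y_{>0}$ is relatively compact for each $R$.

At a positive point, the three-term Pl\"ucker relation and (2) give
\[
\Delta_{i,j}\Delta_{i+1,j}\geq\Delta_{i,j+1}\Delta_{i+1,j-1}\qquad(1\leq j\leq r-1).
\]
Hence $\log E_j$ is concave in $j$. It vanishes for $j=0$ and $j=r$, so $E_{r-1}\leq E^r$.

Rescaling each column $V_i$ by $\tau_i>0$ multiplies the $i$th term on the left of (3) by $\tau_{i+r}/\tau_{i+r-1}$. We can therefore make these terms equal, and their sum is then $nE_{r-1}^{1/n}\le nR^{r/n}$. An upper bound for the right side of (3) bounds every $x_{ab}$ above, starting from $x_{11}$. It also bounds every $x_{ab}$ away from zero, starting from $x_{r,n-r}$.
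\end{proof}

\begin{prop}\label{propSlow}
Let $\varphi$ be a nonzero projectively invariant rational function of a closed $n$-gon. For almost every $P$,
\[
\log|\varphi(T^t(P))|=O(\log|t|)\qquad(t\to\pm\infty).
\]
\end{prop}

\begin{proof}
We may assume that $\varphi$ is a Laurent polynomial on $Y$. Write the points of $Y$ as $e^{s+\sqrt{-1}\,\theta}$, so that $d\mu=ds\,d\theta$.

We use a standard estimate. Suppose a Laurent polynomial with a given set of exponents has largest coefficient of modulus one. Then its modulus is less than $\epsilon$ on a part of the unit torus of measure at most $C\epsilon^\kappa$, where $C,\kappa>0$ depend only on the exponents. In one variable this follows by factoring, and the general case follows by induction and Fubini's theorem.

Fix $R$. Below, $c$ and $C$ denote positive constants. By Lemma \ref{lemNewton}, the largest monomial of $E$ has modulus at least $ce^{c|s|}$. Applying the estimate for each $s$ and integrating gives
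\[
\mu\{|E|\leq R,\ |s|>\rho\}\leq Ce^{-c\rho}.
\]
Choose $\beta>0$ small. For large $u$ and $|s|\leq\beta u$, the largest monomial of $\varphi$ has modulus between $e^{-u/2}$ and $e^{u/2}$. For such $s$ we have $|\varphi|\leq e^u$, while $|\varphi|<e^{-u}$ only for a set of $\theta$ of measure $O(e^{-\kappa u/2})$. Altogether,
\[
\mu\{|E|\leq R,\ |\log|\varphi||>u\}\leq Ce^{-cu}.
\]
Both $\mu$ and $E$ are invariant under $T$. Take $u=(2/c)\log|t|$ and apply the Borel--Cantelli lemma. This proves the claim almost everywhere on $\{|E|\leq R\}$, and $R$ is arbitrary.
\end{proof}

\section{The spectral curve}
We return to treating closed and twisted polygons together. Call $P\in X$ \emph{generic} if its affine coordinates, including the entries of $A$ in the twisted case, are algebraically independent over $\Q$. Almost every polygon is generic, and any two generic polygons are related by a field automorphism of $\C$. If $P$ is generic, then so is $T^t(P)$ for every $t\in\mathbb Z$. Moreover $P\in X^\circ$, $K_P(1)\neq0$, and $L_P$ has distinct eigenvalues, because these Zariski open conditions hold at $P^0$.

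Let $\Gamma_P$ be the smooth compact model of the curve
\[
\det(\nu I-N_P(\lambda))=0 .
\]
It has $r$ points $q_1,\ldots,q_r$ over $\lambda=1$, and $\lambda-1$ is a local coordinate at each of them.

\begin{lem}\label{lemDisk}
There are a closed disk $U$, a holomorphic function $\phi$ on $U$, and interior points $\zeta_1,\ldots,\zeta_r$ with the following property. For every generic $P$ near $P^0$, the disk embeds holomorphically in $\Gamma_P$ so that $\lambda|_U=\phi$ and $\zeta_a$ goes to $q_a$. Consequently $\Gamma_P$ is connected for every generic $P$.
\end{lem}

\begin{proof}
Let $\phi=-f_+/f_-$, a rational function of degree $r$. The eigenvalues of $M_{P^0}(\lambda)$ are the numbers $w^n$ with $\phi(w)=\lambda$. Let $\nu(w)$ be the corresponding eigenvalue of $N_{P^0}(\lambda)$.

Remove from the $w$-sphere the finitely many points where $\phi$ is $0$ or $\infty$, or where $N_{P^0}(\phi(w))$ has a multiple eigenvalue. No $w_a$ is removed. In what remains, choose a closed Jordan domain $U$ with analytic boundary and with all the $w_a$ in its interior.

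For $P$ near $P^0$, the simple eigenvalue $\nu(w)$ continues to an eigenvalue $\nu_P(w)$ of $N_P(\phi(w))$, holomorphic on $U$. The eigenvalues are uniformly separated over $U$, so $w\mapsto(\phi(w),\nu_P(w))$ is injective. Identifying $U$ conformally with the unit disk gives the embedding.

Every component of $\Gamma_P$ contains some $q_a$, so $\Gamma_P$ is connected. Irreducibility of the equation passes to every generic polygon by a field automorphism.
\end{proof}

Fix a generic $P$ and write $\Gamma=\Gamma_P$. For $0\le i<n$, let $V_i^t$ be the lift of $T^t(P)_i$ with last coordinate $1$. Let $z_a$ be the left eigenvector of $L_P$ with eigenvalue $\nu(q_a)$ and with $z_a(V_0^0)=1$. The \emph{size} of a divisor with rational coefficients is the sum of their absolute values.

\begin{prop}\label{propDivisor}
There is a divisor $Z$ on $\Gamma$ of degree zero, with rational coefficients, defined over $\Q(P)$ and supported over $\lambda\in\{0,\infty\}$, for which the following holds. For $t\in\mathbb Z$ and $0\leq i<n$ there is a meromorphic function $\psi_{t,i}$ on $\Gamma$ with
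\[
\psi_{t,i}(q_a)=z_a(V_i^t),\qquad \dv\psi_{t,i}=tZ+R_{t,i}.
\]
Here $R_{t,i}$ is supported over $0$, $\infty$ and the zeros of $K_PK_{T^t(P)}$. Its size is bounded independently of $t$, $i$ and the generic polygon $P$.
\end{prop}

\begin{proof}
Write $N_t=N_{T^t(P)}$ and $G_t=G_{T^t(P)}$. By \eqref{eqLax}, all the $N_t$ have the same characteristic polynomial. Let $\ell_t$ be the left eigenvector of $N_t$ with eigenvalue $\nu$ and entries in $\C(\Gamma)$, normalized by $\ell_tV_0^t=1$. This normalization is possible because $K_{T^t(P)}\neq0$. Again by \eqref{eqLax},
\[
\ell_tG_t=u_t\ell_{t+1}\qquad\text{for some }u_t\in\C(\Gamma)^* .
\]

Choose an automorphism $\sigma$ of $\C$ that takes the coordinates of $P$ to those of $T(P)$. It fixes the equation of $\Gamma$, so it extends to an automorphism of the field $\C(\Gamma)$ fixing $\lambda$ and $\nu$. It then permutes the points of $\Gamma$, regarded as valuations. This permutation preserves the finite set over $\{0,\infty\}$, and it preserves the degree and size of divisors. All our constructions are defined over $\Q$, so $\ell_t=\sigma^t\ell_0$ and $u_t=\sigma^tu_0$.

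For a covector $\ell$, let $\dv\ell$ have as its coefficient at $q$ the least order at $q$ of an entry of $\ell$. Since $G_t$ is regular and invertible on $\C^*$, the divisor
\[
Z_t=\dv u_t+\dv\ell_{t+1}-\dv\ell_t
\]
is supported over $\{0,\infty\}$. It has degree zero, is defined over $\Q(P)$, and equals $\sigma^tZ_0$. Hence the sequence $Z_t$ is periodic. Let $Z$ be its mean.

Define $v_t\in\C(\Gamma)^*$ for all $t\in\mathbb Z$ by $v_0=1$ and $v_{t+1}=v_tu_t$. Telescoping gives
\[
\dv v_t=tZ+B_t+\dv\ell_0-\dv\ell_t,
\]
where $B_t$ is periodic in $t$ and supported over $\{0,\infty\}$. Put
\[
\psi_{t,i}=v_t\,\ell_tV_i^t(\lambda),\qquad S_{t,i}=\dv\bigl(\ell_tV_i^t(\lambda)\bigr)-\dv\ell_t=\sigma^tS_{0,i}.
\]
Then $\dv\psi_{t,i}=tZ+R_{t,i}$ with $R_{t,i}=B_t+S_{t,i}-S_{0,0}$, which has bounded size. The bound is the same for all generic $P$, since these are related by field automorphisms.

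Suppose $q$ is in the support of $S_{t,i}$ and $\lambda(q)\in\C^*$. Rescale $\ell_t$ to be finite and nonzero at $q$. Its value there is a left eigenvector of $N_t(\lambda(q))$ that kills $V_i^t(\lambda(q))$, so $K_{T^t(P)}(\lambda(q))=0$. Finally, $G_t(1)=I$ gives $(v_t\ell_t)(q_a)=\ell_0(q_a)=z_a$, so $\psi_{t,i}(q_a)=z_a(V_i^t)$.
\end{proof}

For $a\neq b$ let $h_{ab}$ be a harmonic function on $\Gamma\setminus\{q_a,q_b\}$ that equals $\log|\lambda-1|+O(1)$ near $q_a$ and $-\log|\lambda-1|+O(1)$ near $q_b$. It exists because $\Gamma$ is connected, and it is unique up to a constant. Extend it linearly to divisors. Green's formula gives the classical identity
\[
\log|\psi(q_a)/\psi(q_b)|=h_{ab}(\dv\psi)
\]
for any meromorphic $\psi$ that is finite and nonzero at $q_a$ and $q_b$. With $\gamma_{ab}=h_{ab}(Z)$, Proposition \ref{propDivisor} becomes
\begin{equation}\label{eqDrift}
\log\left|\frac{z_a(V_i^t)}{z_b(V_i^t)}\right|=\gamma_{ab}\,t+h_{ab}(R_{t,i}).
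\end{equation}

\begin{lem}\label{lemDipole}
After adding a constant to $h_{ab}$, we have
\[
|h_{ab}(q)|\leq C+\log^+\frac1{|\lambda(q)-1|}\qquad(q\in\Gamma).
\]
A single constant $C$ works for all generic $P$ near $P^0$.
\end{lem}

\begin{proof}
For fixed $P$ this is clear. For $P$ near $P^0$, use the disk $U=\{|\zeta|\leq1\}$ of Lemma \ref{lemDisk}. Put $h=h_{ab}$ and $h^*=\log|(\zeta-\zeta_a)/(\zeta-\zeta_b)|$. Fix $\rho<1$ larger than $|\zeta_a|$ and $|\zeta_b|$, and write $\osc_s$ for the oscillation on the circle $|\zeta|=s$.

The maximum principle on $\Gamma\setminus\{|\zeta|<\rho\}$ gives $\osc_1h\leq\osc_\rho h$. The function $h-h^*$ is harmonic on $U$, so Harnack's inequality gives
\[
\osc_\rho(h-h^*)\leq\vartheta\osc_1(h-h^*),
\]
with $\vartheta<1$ depending only on $\rho$. Therefore
\[
(1-\vartheta)\osc_1h\leq\osc_\rho h^*+\osc_1h^* .
\]
The right side does not depend on $P$. Normalize $h$ to vanish at a point of $\partial U$. The maximum principle then bounds $h$ outside $U$, and $h-h^*$ inside $U$, independently of $P$. Since $\lambda|_U=\phi$ is fixed and $\phi(\zeta_a)=\phi(\zeta_b)=1$, the lemma follows.
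\end{proof}

\section{Proof of main theorem}
Two things remain to be shown about \eqref{eqDrift}: its main term is nonzero, and its last term is small.

\begin{prop}\label{propDistinct}
For almost every $P$, all the numbers $\gamma_{ab}$ with $a\neq b$ are nonzero.
\end{prop}

\begin{proof}
We first show that $\prod_{a\neq b}\gamma_{ab}$ is real analytic in $P$. The curve $\Gamma$, the divisor $Z$ and the fiber over $\lambda=1$ are defined over $\Q(P)$, which is the function field of $X$. Over some Zariski open set $X'\subset X$ defined over $\Q$, they therefore extend to a smooth family of compact curves with disjoint divisors unramified over $X'$. At each generic polygon this family gives the objects of the previous section.

Locally on $X'$, take a holomorphic family of differentials with simple poles of residues $1$ and $-1$ at $q_a$ and $q_b$. Subtract holomorphic differentials to make all periods imaginary. This means solving a nonsingular real linear system with real analytic coefficients. The function $h_{ab}$ is the real part of the integral of the resulting differential, so $h_{ab}(Z)$ is real analytic. The product over $a\neq b$ does not depend on the numbering of the $q_a$. It is thus a real analytic function on the connected manifold $X'$, and it suffices to find one generic $P$ at which it is nonzero.

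Choose $0<\epsilon<1$ so that $K_{P^0}$ has no zero in $|\lambda-1|\leq\epsilon$. Fix $t>0$ and let $P$ tend to $P^0$ through generic polygons. Then $T^t(P)$ tends to $g^tP^0$, which is projectively equivalent to $P^0$. So eventually $K_PK_{T^t(P)}$ has no zero in $|\lambda-1|\leq\epsilon$. Proposition \ref{propDivisor} and Lemma \ref{lemDipole} then give $|h_{ab}(R_{t,0})|\leq C'$, where $C'$ is independent of $t$.

The left side of \eqref{eqDrift} with $i=0$ tends to $t\log|f_+(w_a)/f_+(w_b)|$. Hence
\[
\limsup_{P\to P^0}\left|\gamma_{ab}-\log\left|\frac{f_+(w_a)}{f_+(w_b)}\right|\right|\leq\frac{C'}t .
\]
As $t$ is arbitrary, $\gamma_{ab}$ converges to $\log|f_+(w_a)/f_+(w_b)|$. This number is nonzero by Lemma \ref{lemModel}.
\end{proof}

\begin{prop}\label{propZeros}
For almost every $P$ there is a constant $C$ such that, for all large $|t|$, the Laurent polynomial $K_{T^t(P)}$ has no zero in $|\lambda-1|<|t|^{-C}$.
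\end{prop}

\begin{proof}
In the closed case, the coefficients of $K_P(\lambda)/K_P(1)$ are projectively invariant rational functions of $P$. By Proposition \ref{propSlow}, they grow at most polynomially along almost every orbit. So $K_{T^t(P)}(\lambda)/K_{T^t(P)}(1)$ equals $1$ at $\lambda=1$, and its derivative on $|\lambda-1|\leq1/2$ is bounded by a power of $|t|$. The claim follows.

In the twisted case, let $P^{[s]}$ be the polygon with lifts $V(s)$ and matrix $M_P(s)$, for $s\in\C^*$. Its deformation is $V(s\lambda)$. Thus $P\mapsto P^{[s]}$ is a biholomorphism of $X^\circ$, and $K_{P^{[s]}}(\lambda)=K_P(s\lambda)$. By Proposition \ref{propLax}, $T^t(P^{[s]})$ is projectively equivalent to $T^t(P)^{[s]}$.

Fix a generic $P$. The number of zeros of $K_{T^t(P)}$ is bounded, so the set of $s$ within $1/|t|$ of one of them has area $O(t^{-2})$. By the Borel--Cantelli lemma, $P^{[s]}$ satisfies the claim for almost every $s$. By Fubini's theorem, there is an $s$ for which this holds for almost every $P$. Since $P\mapsto P^{[s]}$ preserves sets of full measure, we are done.
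\end{proof}

\begin{proof}[Proof of Proposition \ref{propRates} and Theorem \ref{thmMain}]
Let $P$ be a generic polygon satisfying the conclusions of Propositions \ref{propDistinct} and \ref{propZeros}. Proposition \ref{propDivisor} and Lemma \ref{lemDipole} give
\[
h_{ab}(R_{t,i})=O(\log|t|).
\]
The function $h_{ab}+h_{bc}-h_{ac}$ is harmonic on all of $\Gamma$, hence constant, and the same is true of $h_{ab}+h_{ba}$. So $\gamma_{ab}=\gamma_a-\gamma_b$ for some real numbers $\gamma_a$. These are distinct, and we number them in decreasing order.

Now \eqref{eqDrift} is the formula of Proposition \ref{propRates} for $0\leq i<n$. The remaining indices follow from $V_{i+n}=AV_i$, since $A$ is diagonal in the coordinates $z_a$. In these coordinates, every vertex of $T^t(P)$ converges exponentially to $e_+=[1:0:\cdots:0]$ as $t\to+\infty$, and to $e_-=[0:\cdots:0:1]$ as $t\to-\infty$.
\end{proof}

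The argument applies equally to $T$ followed by a fixed shift of the labels. Such a shift enters the definition of $G_P$ in \eqref{eqLax}, and it multiplies the entries of $g$ by powers of the $w_a$, which have modulus one. Theorem \ref{thmMain} therefore holds for the short-diagonal and dented maps under any labeling convention.

\end{document}
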